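\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{times,fullpage}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}{\mathbf{C}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\mfG}{\mathfrak{G}}
\newcommand{\mfU}{\mathfrak{U}}
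\newcommand{\mfX}{\mathfrak{X}}
\newcommand{\mfY}{\mathfrak{Y}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\FormSm}{\mathrm{FormSm}}
\newcommand{\RigSm}{\mathrm{RigSm}}
\newcommand{\PerfSm}{\mathrm{PerfSm}}
\newcommand{\sPerfSm}{\mathrm{sPerfSm}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\FormDA}{\mathbf{FormDA}}
\newcommand{\RigDA}{\mathbf{RigDA}}
\newcommand{\RigDM}{\mathbf{RigDM}}
\newcommand{\PerfDA}{\mathbf{PerfDA}}
\newcommand{\sPerfDA}{\mathbf{sPerfDA}}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{Motivic tilting via the reduction map}
\author{Claude}
\date{Autonomous unpublished manuscript}

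\begin{abstract}
We give a short proof of Vezzani's theorem that the motivic tilting equivalence commutes with the functors lifting motives from the residue field. For a smooth variety $X$, we identify both lifts with the motive of the presheaf $X(\mcO^+/\mfm)$ on perfectoid spaces, which is unchanged by tilting. The identification follows from Hensel's lemma and the contractibility of the open disc, and it holds for any ring of coefficients.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth variety over a field $k$ of characteristic $p$ need not lift to characteristic $0$, but its motive always does. Indeed, if $K$ is a complete non-archimedean field with residue field $k$, Ayoub \cite{ayoub-rig} showed that smooth formal schemes over $K^\circ$ and smooth schemes over $k$ have the same category of motives. Taking generic fibers then gives a functor $\xi$ from motives over $k$ to rigid analytic motives over $K$. In mixed characteristic, its composition with overconvergent de Rham cohomology is rigid cohomology \cite{vezz-MW}.

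If $K$ is perfectoid, its tilt $K^\flat$ also has residue field $k$, so there is a second such functor $\xi^\flat$. Vezzani constructed in \cite{vezz-fw} an equivalence $\mfG_{K,K^\flat}$ between the targets of $\xi$ and $\xi^\flat$. We give a new proof of the main theorem of \cite{vezz-tilt}, which says that it identifies the two functors (see Theorem \ref{main}, Corollary \ref{stable} and Proposition \ref{analyt}).

\begin{thm*}[{\cite[Section 3]{vezz-tilt}}]
Let $K$ be a perfectoid field with residue field $k$ and let $\Lambda$ be a $\Q$-algebra. There is an isomorphism of functors $\mfG_{K,K^\flat}\circ\xi\cong\xi^\flat$ filling the triangle
\[
\xymatrix{
&\DM^{\eff}(k,\Lambda)\ar[dl]_{\xi}\ar[dr]^{\xi^\flat}\\
\RigDM^{\eff}(K,\Lambda)\ar[rr]^{\sim}_{\mfG_{K,K^\flat}}&&\RigDM^{\eff}(K^\flat,\Lambda)
}
\]
and likewise for stable motives. Moreover, $\xi^\flat$ is isomorphic to base change to $K^\flat$ followed by analytification.
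\end{thm*}

The main difficulty is to find a natural transformation between the two sides. The proof in \cite{vezz-tilt} introduces for this purpose motives of perfectoid and semi-perfectoid spaces over $K^\circ$ and over $k$. It extends Ayoub's equivalence to them, repeats over $k$ the comparison between varieties and their perfections, and obtains the transformation by adjunction. Invertibility then rests on a computation of the tilting functor taken from \cite[Proposition 5.4 and Corollary 7.15]{vezz-fw}.

Perfectoid spaces over $k$ are used again by Bambozzi and Vezzani \cite{bv} for coefficients in $\Z[1/p]$, and the recent survey \cite{survey} quotes the theorem from \cite{vezz-tilt}. Le Bras and Vezzani \cite[Section 5]{lbv} give another description of tilting, compatible with $\xi$, by spreading motives out over the Fargues--Fontaine curve. That route relies on the theory over a general base developed in \cite{agv}.

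We compare both functors with a third one. For a smooth $k$-scheme $X$, let $\widetilde{X}$ be the presheaf on perfectoid spaces obtained by sheafifying, for the analytic topology, the rule
\[
\Spa(R,R^+)\mapsto X(R^+/\mfm R^+),
\]
where $\mfm$ is the maximal ideal of $K^\circ$. The ring $R^+/\mfm R^+$ is unchanged by tilting, hence so is $\widetilde{X}$. Smooth formal lifts $\mfX$ and $\mfY$ of $X$ over $K^\circ$ and $K^{\flat\circ}$ give reduction maps
\[
\mfX_\eta^\diamond\longrightarrow\widetilde{X}\longleftarrow\mfY_\eta^\diamond
\]
where $\diamond$ denotes the functor of points on perfectoid spaces. By Hensel's lemma, each map is locally on $X$ a torsor under an open polydisc, and so it is an isomorphism on motives. These maps are functorial, and they provide the required transformation.

None of the steps of the earlier proofs listed above is needed. Ayoub's equivalence is used only to define $\xi$. The main theorem of \cite{vezz-fw} and the comparison with motives with transfers are needed to state the result, and they enter the proof only in its last lines. Everything before that holds for an arbitrary ring $\Lambda$ (see Theorem \ref{premain}).

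The ingredients have their own history. The presheaf $\widetilde{X}$ is considered by Heuer \cite[Section 5]{heuer}, together with the reduction map for formal groups; see also Gleason's work on specialization \cite{gleason}. It is an instance of the ``transmutation'' of Simpson, Drinfeld and Bhatt, whose relation to motives is studied in \cite{aoki}. Lemma \ref{hensel} is a form of Berthelot's weak fibration theorem \cite{berthelot}. Combining Hensel's lemma with a linear homotopy is the method of the gluing theorem of Morel and Voevodsky \cite{mv}, adapted to formal schemes in \cite{ayoub-rig} and \cite{vezz-tilt}. Finally, testing on perfectoid spaces and contracting fibrations in open balls are basic tools in Scholze's theory of Berkovich motives \cite{berk}. Our contribution is the observation that $\widetilde{X}$ computes the perfectoid motive attached to $\xi(X)$, and that this proves the theorem.

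In Section \ref{secmot} we recall the functors in the statement and describe the passage from rigid to perfectoid motives in terms of presheaves. Section \ref{secmain} contains the proof of the commutativity. In Section \ref{secgr} we deduce the explicit formulas for varieties of good reduction.

\section{Motives of presheaves on perfectoid spaces}
\label{secmot}

\begin{assu}
Throughout, $K$ is a perfectoid field of any characteristic, with valuation ring $K^\circ$, maximal ideal $\mfm$ and (perfect) residue field $k$. We fix a pseudo-uniformizer $\pi=(\pi^\flat)^\sharp$ dividing $p$. The coefficient ring $\Lambda$ is any commutative ring unless otherwise stated, and we omit it from the notation for categories.
\end{assu}

We write $\B^d$ and $\T^d$ for the closed unit polydisc and the unit torus over $K$, with coordinates $\upsilon_i$. Their perfectoid versions, obtained by adding all $p$-power roots of the coordinates, are $\widehat{\B}^d$ and $\widehat{\T}^d$. We put $\mfB^d=\Spf K^\circ\langle\upsilon_1,\ldots,\upsilon_d\rangle$.

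As in \cite[Section 2]{vezz-fw}, a \emph{smooth semi-perfectoid space} over $K$ is an adic space which is locally of the form $Y\times_{\T^N}\widehat{\T}^N$ with $Y$ \'etale over $\T^N\times\T^M$. Taking $N=0$ gives the smooth rigid varieties, and taking $M=0$ gives the \emph{smooth perfectoid spaces}. We thus have full inclusions of \'etale sites
\[
\RigSm/K\stackrel{\iota}{\longrightarrow}\sPerfSm/K\stackrel{j}{\longleftarrow}\PerfSm/K.
\]
\'Etale covers are stable under base change in $\sPerfSm/K$, and a space \'etale over an object of $\PerfSm/K$ is again in $\PerfSm/K$ (see \emph{loc.\ cit.}\ and \cite[Section 7]{scholze}).

\begin{dfn}\label{defmot}
Let $\cat$ be a site with finite products and let $I$ be an object of $\cat$. Let $\catD(\cat)$ be the derived category of presheaves of $\Lambda$-modules on $\cat$, and let $\Lambda(F)$ be the free presheaf of modules on a presheaf of sets $F$. The category of \emph{effective motives} is the quotient of $\catD(\cat)$ by the localizing subcategory generated by
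\begin{enumerate}[(a)]
\item the complexes whose sheafification is acyclic;
\item the cones of the projections $\Lambda(Y\times I)\ra\Lambda(Y)$ for $Y$ in $\cat$.
\end{enumerate}
A map of presheaves of sets $F\ra G$ is a \emph{motivic equivalence} if $\Lambda(F)\ra\Lambda(G)$ is invertible in this quotient. We use the following cases, always with the \'etale topology. The first two sites consist of smooth schemes and of smooth $\pi$-adic formal schemes.
\[
\begin{array}{l|l|l}
\cat&I&\text{effective motives}\\ \hline
\Sm/k&\A^1&\DA^{\eff}(k)\\
\FormSm/K^\circ&\mfB^1&\FormDA^{\eff}(K^\circ)\\
\RigSm/K&\B^1&\RigDA^{\eff}(K)\\
\sPerfSm/K&\widehat{\B}^1&\sPerfDA^{\eff}(K)\\
\PerfSm/K&\widehat{\B}^1&\PerfDA^{\eff}(K)
\end{array}
\]
\end{dfn}

\begin{rmk}\label{univ}
We view these categories as $\Lambda$-linear stable $\infty$-categories and use their standard universal property (see \cite{cg}, \cite{robalo}). Giving a $\Lambda$-linear colimit-preserving functor on $\catD(\cat)$, or a transformation between two such functors, amounts to giving its restriction to $\cat$. Such a functor factors over motives if and only if it inverts the maps $\Lambda(Y\times I)\ra\Lambda(Y)$ and the maps $\Lambda(U_\bullet)\ra\Lambda(Y)$, where $U_\bullet$ is a hypercover in the small \'etale site of $Y$.

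Let $u$ be a functor from $\cat$ to presheaves of sets on another of these sites. If $Y\mapsto\Lambda(uY)$ extends in this way to a functor between the categories of motives, we say that the extension is \emph{induced by} $u$. When the functors $u$ preserve finite products, the induced functors and transformations are monoidal.
\end{rmk}

The next three results serve to define the functors in the main theorem.

\begin{thm}[{\cite[Corollary 1.4.24]{ayoub-rig}, \cite[Theorem 3.1.10]{agv}}]\label{ayoub}
The special fiber $\mfX\mapsto\mfX_\sigma$ induces an equivalence $\LL\sigma^*\colon\FormDA^{\eff}(K^\circ)\ra\DA^{\eff}(k)$.
\end{thm}

The generic fiber $\mfX\mapsto\mfX_\eta$ and the inclusions $\iota$ and $j$ induce functors $\LL\eta^*$, $\LL\iota^*$ and $\LL j^*$ on motives. Let $\RR j_*$ be the right adjoint of the last one. One defines
\begin{align*}
\xi&=\LL\eta^*\circ(\LL\sigma^*)^{-1}\colon\DA^{\eff}(k)\ra\RigDA^{\eff}(K),\\
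\mfG_K&=\RR j_*\circ\LL\iota^*\colon\RigDA^{\eff}(K)\ra\PerfDA^{\eff}(K).
\end{align*}
The functor $\xi$ for the field $K^\flat$ is denoted by $\xi^\flat$.

\begin{thm}[{\cite[5.20, 6.2, 6.3, 6.17 and 7.12]{scholze}}]\label{tilt}
Tilting $S\mapsto S^\flat$ is an equivalence of sites $\PerfSm/K\cong\PerfSm/K^\flat$ which preserves $\widehat{\B}^1$. There is a functorial isomorphism of ringed spaces
\[
(|S|,\mcO_S^+/\pi)\cong(|S^\flat|,\mcO_{S^\flat}^+/\pi^\flat)
\]
over $K^\circ/\pi\cong K^{\flat\circ}/\pi^\flat$.
\end{thm}

We let $\flat\colon\PerfDA^{\eff}(K)\cong\PerfDA^{\eff}(K^\flat)$ be the induced equivalence.

\begin{thm}[{\cite{vezz-DADM}, \cite{vezz-fw}}]\label{fw}
Suppose that $\Lambda$ is a $\Q$-algebra.
\begin{enumerate}
\item Adding transfers identifies $\DM^{\eff}(k)$ with the localization of $\DA^{\eff}(k)$ at the relative Frobenius maps. The same holds for $\RigDM^{\eff}(K)$ and $\RigDA^{\eff}(K)$, where no localization is needed if $\car K=0$.
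\item The functor $\mfG_K$ factors over an equivalence $\RigDM^{\eff}(K)\cong\PerfDA^{\eff}(K)$.
\end{enumerate}
\end{thm}

We denote this equivalence by $\mfG_K$ as well. The \emph{motivic tilting equivalence} is
\[
\mfG_{K,K^\flat}=\mfG_{K^\flat}^{-1}\circ\flat\circ\mfG_K.
\]

We now prove two formal facts. The first is the usual contraction by homotheties.

\begin{lemma}\label{contract}
Let $F$ be a presheaf of sets and let $M$ be a presheaf of $\mcO^+$-modules on $\PerfSm/K$. The projection $F\times M\ra F$ and its zero section are motivic equivalences.
\end{lemma}

\begin{proof}
Put $G=F\times M$. The map $C\otimes\Lambda(\widehat{\B}^1)\ra C$ is invertible on motives for representable $C$, hence for every complex $C$. Taking $C=\Lambda(G)$, we see that the sections $0$ and $1$ of $G\times\widehat{\B}^1\ra G$ induce the same map of motives. Compose them with
\[
G\times\widehat{\B}^1\ra G,\qquad(f,m,t)\mapsto(f,\upsilon(t)\,m).
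\]
We find that $(f,m)\mapsto(f,0)$ induces the identity on the motive of $G$. So the projection and the zero section are mutually inverse on motives.
\end{proof}

For $Y$ in $\RigSm/K$, let $Y^\diamond$ be the presheaf $S\mapsto\Hom_K(S,Y)$ on $\PerfSm/K$. The second fact follows from a standard argument on restriction functors.

\begin{prop}\label{diamond}
The functor $\mfG_K$ is induced by $Y\mapsto Y^\diamond$.
\end{prop}

\begin{proof}
Before passing to motives, the right adjoint of $\LL j^*$ is the restriction of presheaves
\[
j_*\colon\catD(\sPerfSm/K)\ra\catD(\PerfSm/K),
\]
which preserves colimits and tensor products. A smooth perfectoid space has the same \'etale covers in both sites. Hence $j_*$ commutes with sheafification and preserves the complexes of type (a) in Definition \ref{defmot}. It sends a projection of type (b) to
\[
j_*\Lambda(Y)\otimes\Lambda(\widehat{\B}^1)\ra j_*\Lambda(Y),
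\]
which is invertible on motives, as noted in the previous proof.

Both $\LL j^*$ and $j_*$ therefore descend to motives, where they remain adjoint. Thus $\RR j_*$ is computed by restriction, on every complex. It follows that $\mfG_K$ preserves colimits and tensor products, and sends $\Lambda(Y)$ to $j_*\Lambda(\iota Y)=\Lambda(Y^\diamond)$, functorially in $Y$.
\end{proof}

\begin{rmk}
If $\car K=p$, the presheaf $Y^\diamond$ is represented by the completed perfection of $Y$. So in this case $\mfG_K$ is the perfection functor $\LL\mathrm{Perf}^*$ of \cite{vezz-fw}.
\end{rmk}

\section{The reduction map and the commutativity}
\label{secmain}

This section is devoted to the following statement, which is \cite[Theorem 3.2]{vezz-tilt}.

\begin{thm}\label{main}
Let $\Lambda$ be a $\Q$-algebra. The functors $\xi$ and $\xi^\flat$ descend to motives with transfers, and there is a canonical monoidal isomorphism
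\[
\mfG_{K,K^\flat}\circ\xi\cong\xi^\flat\colon\DM^{\eff}(k)\ra\RigDM^{\eff}(K^\flat).
\]
\end{thm}

Until we reach its proof, $\Lambda$ is again arbitrary.

\begin{dfn}
For $S$ in $\PerfSm/K$ we put $\bO_S=\mcO_S^+/\mfm\mcO_S^+$ and $\overline{S}=(|S|,\bO_S)$. The stalks of $\mcO_S^+$ are local rings whose maximal ideals contain $\mfm$, so $\overline{S}$ is a locally ringed space over $k$. For a $k$-scheme $X$ we define a presheaf on $\PerfSm/K$ by
\[
\widetilde{X}(S)=\Hom_k(\overline{S},X).
\]
Let $\mfX$ be in $\FormSm/K^\circ$, with special fiber $X$. A map $S\ra\mfX_\eta$ is the same as a map of locally and topologically ringed spaces $(|S|,\mcO_S^+)\ra\mfX$ over $K^\circ$ \cite[Proposition 1.9.1]{huber}. Reducing it modulo $\mfm$ defines the \emph{reduction map}
\[
r\colon\mfX_\eta^\diamond\ra\widetilde{X},
\]
which is natural in $\mfX$.
\end{dfn}

\begin{exm}\label{ball}
For $\mfX=\mfB^d$ the reduction map is the quotient map $(\mcO^+)^d\ra\bO^d$. It is locally surjective. Its kernel is $D^d$, where the ideal $D=\ker(\mcO^+\ra\bO)$ is the functor of points of the open unit disc.
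\end{exm}

We will use twice the topological invariance of the \'etale site \cite[Theorem 18.1.2]{EGAIV4}: base change along a surjective closed immersion of schemes is an equivalence between the categories of \'etale schemes over them.

\begin{lemma}\label{hensel}
Let $\mfX\ra\mfB^d$ be \'etale and put $X=\mfX_\sigma$. The square of presheaves
\[
\xymatrix{
\mfX_\eta^\diamond\ar[r]^{r}\ar[d]&\widetilde{X}\ar[d]\\
(\mcO^+)^d\ar[r]&\bO^d
}
\]
is cartesian. In particular, $r$ is locally surjective.
\end{lemma}

\begin{proof}
Let $a\in\mcO^+(S)^d$ and $x\in\widetilde{X}(S)$ have the same image $\bar{a}$ in $\bO(S)^d$. We must show that they come from a unique map $S\ra\mfX_\eta$. This is local on $S$, and if $x$ lands in an open subset of $\mfX$ then any solution lands in the generic fiber of that subset. We may therefore assume $\mfX=\Spf B$.

Put $A=K^\circ\langle\upsilon_1,\ldots,\upsilon_d\rangle$, and view $\mcO_S^+$ as an $A$-algebra by means of $a$. The lifts of $a$ to $\mfX_\eta$ form the sheaf $V\mapsto\Hom_A(B,\mcO^+(V))$ on $|S|$. Since $B/\mfm B$ is finitely presented, the lifts of $\bar{a}$ to $X$ form the sheaf associated to $V\mapsto\Hom_A(B,\mcO^+(V)/\mfm\mcO^+(V))$.

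Let $V=\Spa(R,R^+)$ be affinoid perfectoid. Then $R^+$ is $\pi$-adically complete, and the kernel of $R^+/\pi^n\ra R^+/\mfm R^+$ consists of nilpotent elements. As $B/\pi^n$ is \'etale over $A/\pi^n$, we get
\[
\Hom_A(B,R^+)=\varprojlim_n\Hom_A(B,R^+/\pi^n)=\Hom_A(B,R^+/\mfm R^+).
\]
So $r$ identifies the two sheaves of lifts.
\end{proof}

\begin{prop}\label{rho}
The rule $X\mapsto\widetilde{X}$ induces a monoidal functor
\[
\rho_K\colon\DA^{\eff}(k)\ra\PerfDA^{\eff}(K).
\]
There is a canonical monoidal isomorphism $\flat\circ\rho_K\cong\rho_{K^\flat}$, and $\rho_K$ inverts the relative Frobenius maps.
\end{prop}

\begin{proof}
The functor $X\mapsto\widetilde{X}$ preserves finite limits and, up to sheafification, disjoint unions. It sends $X\times\A^1\ra X$ to $\widetilde{X}\times\bO\ra\widetilde{X}$, which is a motivic equivalence by Lemma \ref{contract}.

We claim that $\widetilde{U}\ra\widetilde{X}$ is locally surjective for any \'etale cover $U\ra X$ of a smooth scheme. This is clear for Zariski covers, since maps $\overline{S}\ra X$ are continuous. We may then assume that $X$ is \'etale over $\A^d$. By topological invariance, $U\ra X\ra\A^d$ lifts to \'etale maps $\mfU\ra\mfX\ra\mfB^d$. The map $\mfU_\eta\ra\mfX_\eta$ is an \'etale cover \cite[Lemma 3.5.1]{huber}, so by Lemma \ref{hensel} both maps $\mfU_\eta^\diamond\ra\mfX_\eta^\diamond\ra\widetilde{X}$ are locally surjective. Their composite factors over $\widetilde{U}$, which proves the claim.

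Hypercovers are defined in terms of finite limits and covers. Hence an \'etale hypercover $U_\bullet\ra X$ gives a hypercover $\widetilde{U}_\bullet\ra\widetilde{X}$ of the associated sheaves, and $\Lambda(\widetilde{U}_\bullet)\ra\Lambda(\widetilde{X})$ is a quasi-isomorphism after sheafification \cite[Expos\'e V, 7.3]{SGA4}. By Remark \ref{univ}, the functor $\rho_K$ exists and is monoidal.

Dividing the isomorphism of Theorem \ref{tilt} by the maximal ideal of $K^\circ/\pi$ gives $\overline{S}\cong\overline{S^\flat}$ over $k$, functorially in $S$. Tilting therefore identifies the presheaves $\widetilde{X}$ formed over $K$ and over $K^\flat$, functorially in $X$. This gives $\flat\circ\rho_K\cong\rho_{K^\flat}$.

Finally, $\bO_S$ is perfect, being the quotient of the perfect sheaf of rings $\mcO_{S^\flat}^+$ by the ideal generated by the $p$-power roots of $\pi^\flat$. So the relative Frobenius of $X$ is bijective on $\overline{S}$-valued points.
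\end{proof}

\begin{thm}\label{premain}
For any ring $\Lambda$ and any $\mfX$ in $\FormSm/K^\circ$, the reduction map is a motivic equivalence. It induces a monoidal isomorphism $\mfG_K\circ\xi\cong\rho_K$.
\end{thm}

\begin{proof}
By Propositions \ref{diamond} and \ref{rho}, the maps $r$ induce a monoidal transformation
\[
\mfG_K\circ\LL\eta^*\Rightarrow\rho_K\circ\LL\sigma^*
\]
of colimit-preserving functors on $\FormDA^{\eff}(K^\circ)$. Both claims follow if it is invertible, the second by composing with $(\LL\sigma^*)^{-1}$.

A smooth formal scheme has a Zariski cover whose members, and hence their finite intersections, are \'etale over some $\mfB^d$. So it suffices to consider $\mfX$ \'etale over $\mfB^d$. Put $X=\mfX_\sigma$ and $P=\mfX_\eta^\diamond$, and let $P_\bullet$ be the \v{C}ech nerve of $r\colon P\ra\widetilde{X}$. The diagonal maps $P\ra P_n$ give a factorization of $\Lambda(r)$ as
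\[
\Lambda(P)\longrightarrow\hocolim_n\Lambda(P_n)\longrightarrow\Lambda(\widetilde{X}).
\]
The second arrow is invertible on motives because $r$ is locally surjective.

By Lemma \ref{hensel}, a section of $P_n$ is a tuple $(x,a_0,\ldots,a_n)$, where $x$ is a section of $\widetilde{X}$ and each $a_i\in(\mcO^+)^d$ lifts the coordinates of $x$. Sending it to $((x,a_0),a_1-a_0,\ldots,a_n-a_0)$ gives an isomorphism
\[
P_n\cong P\times D^{dn}
\]
under which the diagonal is the zero section. This is a motivic equivalence for every $n$ by Lemma \ref{contract}, so the first arrow is invertible as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{premain}, for $K$ and for $K^\flat$, and Proposition \ref{rho} give monoidal isomorphisms
\[
\flat\circ\mfG_K\circ\xi\;\cong\;\flat\circ\rho_K\;\cong\;\rho_{K^\flat}\;\cong\;\mfG_{K^\flat}\circ\xi^\flat
\]
of functors on $\DA^{\eff}(k)$ which invert the relative Frobenius maps. Now let $\xi$ and $\xi^\flat$ take values in motives with transfers, on which $\mfG_K$ and $\mfG_{K^\flat}$ are equivalences (Theorem \ref{fw}). Then $\xi$ and $\xi^\flat$ invert the relative Frobenius maps too. Hence they descend to the localization $\DM^{\eff}(k)$, and so do the isomorphisms above. Composing with $\mfG_{K^\flat}^{-1}$ finishes the proof.
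\end{proof}

The stable categories $\DM(k)$ and $\RigDM(K)$ are obtained from the effective ones by inverting the reduced motive $T$ of the projective line for the tensor product.

\begin{cor}\label{stable}
Let $\Lambda$ be a $\Q$-algebra. The isomorphism of Theorem \ref{main} extends to an isomorphism $\mfG_{K,K^\flat}\circ\xi\cong\xi^\flat$ of functors $\DM(k)\ra\RigDM(K^\flat)$.
\end{cor}

\begin{proof}
The projective line lifts, so $\xi$ and $\xi^\flat$ preserve $T$. By Theorem \ref{main}, so does $\mfG_{K,K^\flat}$. By the universal property of inverting an object \cite[Section 2]{robalo}, these three monoidal functors have unique monoidal colimit-preserving extensions to stable motives, and the monoidal isomorphism extends with them.
\end{proof}

\section{Tilting varieties of good reduction}
\label{secgr}

We now fix a section $k\ra K^{\flat\circ}$ of the projection onto $k$. The last assertion of the theorem in the introduction does not involve tilting. It goes back to Ayoub (see \cite[Lemma 2.5.59]{ayoub-rig} and \cite[Proposition 3.5]{vezz-tilt}), and we include a proof for completeness.

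We use the following consequence of alterations: if $k$ is perfect and $\Lambda$ is a $\Q$-algebra, the motives of smooth projective varieties generate $\DM^{\eff}(k)$ as a triangulated category with sums. See \cite{bondarko}, and \cite[Lecture 14]{mvw} for the passage from the Nisnevich to the \'etale topology.

\begin{prop}\label{analyt}
Let $\Lambda$ be a $\Q$-algebra. On effective and on stable motives with transfers, $\xi^\flat$ is isomorphic to the functor induced by $X\mapsto(X_{K^\flat})^{\an}$.
\end{prop}

\begin{proof}
Let $c(X)$ be the $\pi^\flat$-adic completion of $X\times_kK^{\flat\circ}$. Since $c(X)_\sigma=X$, the functor $c$ induces the inverse of $\LL\sigma^*$. Thus $\xi^\flat$ is induced by $X\mapsto c(X)_\eta$.

There is a natural map $c(X)_\eta\ra(X_{K^\flat})^{\an}$, which is an isomorphism for projective $X$ \cite[Section 1.9]{huber}. Both sides preserve products and relative Frobenius maps, so we obtain a monoidal transformation of functors on $\DM^{\eff}(k)$. It is invertible on generators, hence invertible. It extends to stable motives as in Corollary \ref{stable}.
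\end{proof}

\begin{cor}
Let $\Lambda$ be a $\Q$-algebra and let $\mfX$ be a smooth formal scheme over $K^\circ$ with special fiber $X$. Then $\mfG_{K,K^\flat}$ sends the motive of $\mfX_\eta$ to the motive of $(X_{K^\flat})^{\an}$.
\end{cor}

\begin{proof}
We have $\Lambda(\mfX_\eta)\cong\xi\Lambda(X)$ by the definition of $\xi$. Apply Theorem \ref{main} and Proposition \ref{analyt}.
\end{proof}

\begin{rmk}
The computation that \cite{vezz-tilt} takes from \cite{vezz-fw} also follows from Theorem \ref{premain}, for any ring $\Lambda$. Let $\mfX\ra\mfB^d$ be \'etale with special fiber $X\ra\A^d$, let $\mfY$ be the \'etale lift of the latter over $K^{\flat\circ}$, and put $Z=\mfX_\eta\times_{\B^d}\widehat{\B}^d$. The space $\widehat{\B}^1$ represents the presheaf $\mcO^{\flat+}\colon S\mapsto\mcO^+(S^\flat)$. Lemma \ref{hensel}, over $K$ and over $K^\flat$, therefore gives
\[
Z\cong\widetilde{X}\times_{\bO^d}(\mcO^{\flat+})^d\cong\mfY_\eta^\diamond.
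\]
So both $Z\ra\widetilde{X}$ and $\mfX_\eta^\diamond\ra\widetilde{X}$ are motivic equivalences, and the projection $Z\ra\mfX_\eta$ induces an isomorphism $\Lambda(Z)\cong\mfG_K\Lambda(\mfX_\eta)$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{aoki} K. Aoki, \emph{Berkovich $2$-motives and normed ring stacks}, arXiv:2603.01877.

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 2}, Lecture Notes in Math. 270, Springer, 1972.

\bibitem{ayoub-rig} J. Ayoub, \emph{Motifs des vari\'et\'es analytiques rigides}, M\'em. Soc. Math. Fr. 140--141 (2015).

\bibitem{agv} J. Ayoub, M. Gallauer and A. Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma 10 (2022), e61.

\bibitem{bv} F. Bambozzi and A. Vezzani, \emph{Rigidity for rigid analytic motives}, arXiv:1810.04968.

\bibitem{berthelot} P. Berthelot, \emph{Cohomologie rigide et cohomologie rigide \`a supports propres, premi\`ere partie}, pr\'epublication IRMAR 96-03, 1996.

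\bibitem{survey} F. Binda and A. Vezzani, \emph{A motivic approach to rational $p$-adic cohomologies}, arXiv:2508.16196.

\bibitem{bondarko} M. V. Bondarko, \emph{$\Z[1/p]$-motivic resolution of singularities}, Compos. Math. 147 (2011); arXiv:1002.2651.

\bibitem{cg} U. Choudhury and M. Gallauer, \emph{Homotopy theory of dg sheaves}, Comm. Algebra 47 (2019).

\bibitem{gleason} I. Gleason, \emph{Specialization maps for Scholze's category of diamonds}, arXiv:2012.05483.

\bibitem{EGAIV4} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem{heuer} B. Heuer, \emph{Line bundles on perfectoid covers: case of good reduction}, arXiv:2105.05230.

\bibitem{huber} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem{lbv} A.-C. Le Bras and A. Vezzani, \emph{The de Rham--Fargues--Fontaine cohomology}, arXiv:2105.13028.

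\bibitem{mvw} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monographs 2, Amer. Math. Soc., 2006.

\bibitem{mv} F. Morel and V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem{robalo} M. Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).

\bibitem{scholze} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012).

\bibitem{berk} P. Scholze, \emph{Berkovich motives}, arXiv:2412.03382.

\bibitem{vezz-DADM} A. Vezzani, \emph{Effective motives with and without transfers in characteristic $p$}, Adv. Math. 306 (2017).

\bibitem{vezz-MW} A. Vezzani, \emph{The Monsky--Washnitzer and the overconvergent realizations}, Int. Math. Res. Not. (2018).

\bibitem{vezz-fw} A. Vezzani, \emph{A motivic version of the theorem of Fontaine and Wintenberger}, Compos. Math. 155 (2019); arXiv:1405.4548.

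\bibitem{vezz-tilt} A. Vezzani, \emph{Rigid cohomology via the tilting equivalence}, J. Pure Appl. Algebra 223 (2019); arXiv:1611.05647.

\end{thebibliography}

\end{document}
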